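# Maximal transient Seebeck effect between cold-atom reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two atomic reservoirs with equal particle numbers and different temperatures develop a transient number imbalance when they are joined by a constriction. We determine how large this imbalance can be. In linear response it is at most half of the value allowed by the second law, and a filter transmitting a single energy reaches this bound. Our main result is that a filter remains exactly optimal at finite bias, among all transmission functions and over the whole nonlinear evolution. We prove this for any ideal Fermi gas below a bias threshold independent of the constriction, for classical gases at any bias, and in the degenerate limit up to a temperature ratio of 5/3. For a harmonically trapped Fermi gas of arbitrary degeneracy, we prove it up to the same ratio for transfer to the cold side, provided the hot side has not been heated.

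---

Which conductor best converts a temperature difference into a flow of particles? For steady operation the answer is known. Transport at a single energy maximizes the figure of merit [1] and can be reversible [2], and a band-pass transmission gives the best efficiency at fixed power [3].

Ultracold gases raise a different question, because their reservoirs are finite. Grenier, Kollath and Georges [4] proposed to prepare two reservoirs with equal atom numbers $N_0$ and a temperature difference $\Delta T_0$, and to monitor the imbalance $\Delta N=N_L-N_R$. They solved the linearized dynamics and evaluated the efficiency $\eta=(\max_t|\Delta N|/N_0)(T_F/\Delta T_0)$ for four model constrictions, quoting $\eta\simeq0.5$ at $T=0.4\,T_F$. The effect was then observed [5] and studied in interacting gases [6,7]. Energy-selective channels have also been proposed for cooling [8] and for charging under feedback [9].

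The work closest to ours is that of Gallego-Marcos *et al.* [10] (see also [11]). They integrated the nonlinear dynamics numerically for channels with one or two levels. They found that a single level leaves a permanent imbalance, and computed it in linear response. To our knowledge, the optimum over all constrictions has not been determined. The steady-state optimizations do not supply it, since they hold the reservoir distributions fixed, whereas here these distributions depend on the transmission through the entire history of the run.

In this letter we solve this optimization problem in the regimes listed in the abstract. We first obtain the sharp value of $\eta$ in linear response. We then show, without expanding the currents in the bias, that no constriction can transfer more atoms than the best single-energy filter.

*General framework.* We use the model of Ref. [4] without linearizing it, and set $k_B=1$. Two identical ideal-gas reservoirs $a=L,R$ are each in internal equilibrium at positive temperature, with $T_L>T_R$ initially. Their density of states $g(\epsilon)$ is positive for $\epsilon>0$. Their occupations are $f_a=f(x_a)$, where $x_a=\beta_a(\epsilon-\mu_a)$ and $f(x)=1/(e^x+1)$, or $f(x)=e^{-x}$ for a classical gas. We write $w=-f'$.

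The constriction has a time-independent transport function $\Phi(\epsilon)\ge0$, which absorbs Planck's constant. We assume only that $\Phi$ is not almost everywhere zero, and that $g$ and $\Phi$ are locally integrable and grow at most polynomially. The number $n=-\Delta N/2$ and the energy $q$ transferred from left to right obey

$$\dot n=J_N=\int\Phi D\,d\epsilon,\qquad \dot q=J_E=\int\epsilon\,\Phi D\,d\epsilon,\qquad D=f_L-f_R. \tag{1}$$

The total entropy $\mathcal S(n,q)$ is strictly concave and increases with time. It satisfies $\partial_q\mathcal S=\Delta\beta\equiv\beta_R-\beta_L$.

While $T_L>T_R$, the function $D$ has the sign of

$$A=x_R-x_L=\Delta\beta\,(\epsilon-\epsilon_\times).$$

We denote the crossing energy $\epsilon_\times$ at time $s$ by $\epsilon_s$. It follows that

$$J_E-\epsilon_\times J_N=\int\Phi D\,(\epsilon-\epsilon_\times)\,d\epsilon>0. \tag{2}$$

For one reservoir, let $\kappa=\partial N/\partial\mu|_T$, let $C_N$ be the heat capacity, and let $\ell=C_N/\kappa T$. The energy $e(N,T)=\partial E/\partial N|_T$ is the mean of $\epsilon$ with weight $gw$, and

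$$C_N\,dT=dE-e\,dN,\qquad \partial x/\partial\beta|_N=\epsilon-e. \tag{3}$$

Since $w$ is log-concave, $e$ is nondecreasing in $N$ at fixed $T$.

A *filter* is a constriction that transmits only one energy $\epsilon$. It moves the system along the line $q=\epsilon n$, on which $\mathcal S$ is concave with slope $A(\epsilon)$. The transfer therefore tends monotonically to the value $n_\epsilon$ at which $f_L(\epsilon)=f_R(\epsilon)$ [10]. In particular,

$$nD(\epsilon)\ge0\ \text{ at the point }(n,\epsilon n)\quad\Longrightarrow\quad |n|\le|n_\epsilon|\le n_*\equiv\sup_{\epsilon\ge0}|n_\epsilon|. \tag{4}$$

*Optimal constriction.* We begin with linear response. The relaxation matrix of Ref. [4] depends on the effective Seebeck coefficient $S$ and on the Lorenz number $L\ge0$. In the variables $(\Delta N/\kappa,\sqrt\ell\,\Delta T)$ it becomes

$$\Lambda=\begin{pmatrix}1&-S/\sqrt\ell\\-S/\sqrt\ell&(L+S^2)/\ell\end{pmatrix},$$

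which is symmetric and nonnegative. The spectrum of $e^{-\Lambda t}$ thus lies in $[0,1]$, and its off-diagonal element is at most $1/2$ in modulus. Hence

$$|\Delta N(t)|\le\tfrac12\kappa\sqrt\ell\,\Delta T_0 . \tag{5}$$

This argument also applies to interacting gases that obey the same linear equations. Equality is approached at long times when $L=0$ and $S^2=\ell$. A filter has $L=0$ and $S=(e-\epsilon)/T$, so the filter at $\epsilon=e+T\sqrt\ell$ reaches the bound.

The second law alone allows twice the value (5), and a time-dependent $\Lambda$ can approach that limit. This is why finite bias needs a separate argument. The conductance at energy $\epsilon$ varies like $e^{-\epsilon/T_L}$, so for large $\epsilon$ it can change by a large factor during a run, however small the bias. A static constriction can thus act as a time-dependent one, and linear response is not uniformly accurate over $\Phi$.

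Call $t$ a *first-passage time* if $|n(s)|<|n(t)|$ for all $s<t$. The first time at which the imbalance reaches its peak is an example.

**Theorem.** *The solutions of Eq. (1) satisfy*

$$\sup_\Phi\,\sup_t|\Delta N(t)|=2n_* \tag{6}$$

*in each of the following cases:*

*(a) a Fermi gas with any $g$ and any fixed total number and energy, if $\Delta T_0$ is below a positive threshold that does not depend on $\Phi$;*

*(b) a classical gas with $g\propto\epsilon^{p-1}$, $p>0$, for any initial temperatures;*

*(c) a degenerate Fermi gas in the Sommerfeld limit (constant $g$, with $\epsilon$ ranging over the real axis), if $T_L(0)\le\frac53T_R(0)$.*

*Moreover, (d) consider a Fermi gas of any degeneracy with $g\propto\epsilon^{p-1}$, $p\ge1$, and $T_L(0)\le\frac53T_R(0)$. At every first-passage time with $n(t)>0$ and $T_L(t)\le T_L(0)$, the state $(n,q)$ is also reached, or approached, by a filter. In particular $n(t)\le n_*$.*

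The lower bound in Eq. (6) follows by approximating a filter with narrow windows, since solutions depend continuously on the currents over finite times. The upper bound is proved below.

We make two remarks on the size of the optimum.

(i) The harmonic trap of Ref. [4] has $p=3$. With $F_j=-\mathrm{Li}_j(-e^{\mu/T})$, Eq. (5) gives

$$\eta_{\max}=\frac{T_F}{2T}\sqrt{\frac{12F_2F_4}{F_3^2}-9}.$$

This tends to $\sqrt3\pi/2\simeq2.7$ as $T\to0$. At $T=0.4\,T_F$ one has $\mu/T\simeq1.22$ and $(F_2,F_3,F_4)\simeq(2.12,2.60,2.93)$. Then $\eta_{\max}\simeq1.8$, more than three times the value quoted in Ref. [4], and it is reached by a filter at $\epsilon\simeq2.2\,E_F$. The temperatures $(T_L,T_R)=(0.5,0.3)\,T_F$, which correspond to the 20% bias discussed there, lie within the range of (d).

(ii) In case (c) the nonlinear optimum has a closed form. Measure energies from the common initial chemical potential, and let $\tau_a=\pi T_a(0)/\sqrt3$. A filter conserves $E_a-\epsilon N_a$ in each reservoir, so that

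$$(\mu_a-\epsilon)^2+\pi^2T_a^2/3=R_a^2\equiv\epsilon^2+\tau_a^2 .$$

It stops when $(\epsilon-\mu_a)/R_a$ is the same on both sides. Since $\mu_L=-\mu_R$, this gives $n_\epsilon=g\epsilon(R_L-R_R)/(R_L+R_R)$. The maximum is at $R_LR_R=2\epsilon^2$, whence

$$\sup_{\Phi,t}|\Delta N|=\frac{2g\epsilon_o(\tau_L^2-\tau_R^2)}{\tau_L^2+\tau_R^2+6\epsilon_o^2},\qquad 6\epsilon_o^2=\tau_L^2+\tau_R^2+\sqrt{(\tau_L^2+\tau_R^2)^2+12\tau_L^2\tau_R^2}.$$

*Reduction to an energy inequality.* Fix a first-passage time $t>0$, so that $n(t)J_N(t)\ge0$.

We first show that $T_L>T_R$ on all of $[0,t]$. Suppose that the temperatures are equal at some $s<t$. The state at time $s$ then maximizes $\mathcal S$ at its value of $n$. Exchanging the reservoirs in the state at time $t$ gives a state with the same entropy and the opposite $n$. The segment joining these two states contains a point with $n=n(s)$, whose entropy exceeds $\mathcal S(t)$ by strict concavity. Thus $\mathcal S(s)>\mathcal S(t)$, which is impossible. Equal temperatures at $t$ itself would give $nJ_N<0$, which is also excluded.

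Next, to obtain $|n(t)|\le n_*$ it suffices to prove

$$q(t)\ge\epsilon_t\,n(t). \tag{7}$$

Indeed, Eq. (7) gives $nD_t(v)\ge0$ for $v=q/n$. If $v$ is an allowed energy, Eq. (4) applies to the filter at $v$, which reaches or approaches the state $(n,q)$.

It remains to treat $v<0$ when the spectrum starts at zero. For $n>0$ this cannot occur, because $N_L<N_R$ forces $\epsilon_t>0$. For $n<0$, the condition $J_N(t)\le0$ gives $D_t(0)\le0$. Lowering $q$ to zero at fixed $n$ heats $L$ and cools $R$, which by Eq. (3) lowers $D(0)$ further. Equation (4) then applies to the filter at $\epsilon=0$.

Take $n(t)>0$ from now on, unless stated otherwise. Call $s\le t$ a *record time* if $n(s)=\max_{s'\le s}n(s')$. At record times $s>0$ we have $J_N\ge0$.

The remaining times form open intervals, and $n$ has the same value at both ends of each. The entropy is larger at the later end, where $\partial_q\mathcal S>0$. By concavity, $q$ is larger there too. We replace each such excursion by the straight segment joining its ends.

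On the resulting *straightened path*, $n$ is nondecreasing. The path follows Eq. (1) at almost every record time, and has $dn=0$ and $dq\ge0$ elsewhere. Consequently Eq. (7) holds if

$$J_E(s)\ge\epsilon_tJ_N(s) \tag{8}$$

at all record times $s>0$. Two lemmas will be used. The first is an instance of the standard single-crossing argument [12].

**Lemma 1.** *Let $m_t=D_t/(\epsilon-\epsilon_t)>0$ and $r=D_s/m_t$. Equation (8) holds at a record time $s>0$ if $\epsilon_s\ge\epsilon_t$. It also holds if $\epsilon_s<\epsilon_t$ and $[r(\epsilon)-r(\epsilon_t)](\epsilon-\epsilon_t)\ge0$ for all $\epsilon>\epsilon_s$.*

*Proof.* The first case follows from Eq. (2) and $J_N(s)\ge0$. In the second, $r(\epsilon_t)>0$ while $r\le0$ below $\epsilon_s$, so the sign condition holds at every energy. Therefore

$$J_E(s)-\epsilon_tJ_N(s)=\int\Phi\,rD_t\,d\epsilon\ge r(\epsilon_t)J_N(t)\ge0.\qquad\blacksquare$$

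**Lemma 2.** *If $T_L(t)\le T_L(0)$, then Eq. (7) holds as soon as Eq. (8) holds at those record times $s>0$ for which $T_L(s)\ge T_L(t)$.*

*Proof.* Put $T_1=T_L(t)$. If $T_L\ge T_1$ along the whole straightened path, there is nothing to prove. Otherwise let $s_1$ be the supremum of the times at which $T_L<T_1$ on that path. Then $T_L(s_1)=T_1$.

The temperature $T_L$ rises at points arbitrarily close to $s_1$. By Eq. (3), $C_N\,dT_L=e_L\,dn-dq$, so these points are record times with $J_E<e_LJ_N$. By continuity, $s_1$ is a record time with $J_E\le e_LJ_N$. Equation (2) excludes $J_N(s_1)=0$, so Eq. (8) at $s_1$ gives $\epsilon_t\le e(N_L(s_1),T_1)$. Since $e$ is nondecreasing in $N$,

$$q(s_1)\ge E(N_0,T_1)-E(N_L(s_1),T_1)=\int_{N_L(s_1)}^{N_0}e(N,T_1)\,dN\ge\epsilon_t\,n(s_1).$$

After $s_1$ we have $dq\ge\epsilon_t\,dn$ by hypothesis. $\blacksquare$

*Fermi gas below the bias threshold: case (a).* For fermions, $D=f_L(1-f_R)(1-e^{-A})$. Hence, for $A>0$,

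$$-\partial_\epsilon\ln D=\omega-\frac{\Delta\beta}{e^A-1},\qquad \omega\equiv\beta_L(1-f_L)-\beta_Rf_R. \tag{9}$$

Since $(1-e^{-A})/A$ decreases for all real $A$, we also have $-\partial_\epsilon\ln m_t\ge\omega_t$. Thus $\partial_\epsilon\ln r\ge\omega_t-\omega_s$ for $\epsilon>\epsilon_s$. By Lemma 1, it is enough to show that $\omega_t\ge\omega_s$ at every energy, for every record time $s$.

Use the coordinates $X=n/\sqrt{\kappa T}$ and $Y=T\sqrt{C_N}\,\Delta\beta/2$, with coefficients evaluated at global equilibrium. The initial state is $(0,Y_0)$. All error terms below refer to $Y_0\to0$ and are independent of $\Phi$.

Exchanging the reservoirs reverses $(X,Y)$, so $\mathcal S$ is even:

$$\mathcal S=\mathcal S_{\rm eq}-X^2-Y^2+O\big((X^2+Y^2)^2\big).$$

The trajectory therefore stays in $X^2+Y^2\le Y_0^2[1+o(1)]$, where $\partial_X\mathcal S=-2X+O(Y_0^3)$. Also $\partial_Y\mathcal S=-2Y[1+o(1)]$, because this derivative vanishes identically at $Y=0$.

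The filter at $e+T\sqrt\ell$ moves along $X+Y=Y_0$ to leading order, and stops at $X=Y_0[\frac12+o(1)]$. If $n(t)>n_*$, we thus have $X_t\ge Y_0/3$ for small $Y_0$. For a record time $s$, we have $0\le X_s\le X_t$ and

$$0\le\mathcal S(t)-\mathcal S(s)=[1+o(1)](Y_s^2-Y_t^2)-(X_t-X_s)\,[X_t+X_s+O(Y_0^3)].$$

Since $0<Y_s+Y_t\le3Y_0$, it follows for small $Y_0$ that

$$Y_s-Y_t\ge(X_t-X_s)/12\ge0. \tag{10}$$

Now write $\omega=-\Delta\beta/2+h$, with $h=\frac12\sum_a\beta_a\tanh(x_a/2)$. The function $h$ is even in $(X,Y)$. Its second derivatives are bounded uniformly in $\epsilon$, because every power of $\epsilon$ in them is multiplied by $\cosh^{-2}(x_a/2)$. Its gradient is therefore $O(Y_0)$, uniformly in $\epsilon$. With Eq. (10),

$$\omega_t-\omega_s\ge(Y_s-Y_t)\left[\frac1{T\sqrt{C_N}}-O(Y_0)\right]\ge0 .$$

This proves Eq. (7), which contradicts $n(t)>n_*$.

For $n(t)<0$, apply the reflection $\epsilon\to-\epsilon$, $f\to1-f$, $n\to-n$. It preserves the form of Eqs. (1) and (7), and all the estimates above. This proves (a).

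*Trapped and degenerate Fermi gases: cases (d) and (c).* Let $\xi$ be a random variable with density $w$, and set $\rho(\nu)=\langle(\nu+\xi)_+^p\rangle^{1/p}$. Integrating the expression for $N$ by parts gives the Fermi energy $E_F(N)\propto N^{1/p}$, and then $e$:

$$E_F=T\rho(\mu/T),\qquad e=E_F/\rho'(\mu/T).$$

Jensen's inequality gives $\rho(\nu)\ge\nu$. Minkowski's inequality shows that $\rho$ is convex, with $\rho'\le1$. Hence $\mu\le E_F\le e$. At fixed $N$, the ratio $\mu/T$ decreases with $T$, so $e$ is nondecreasing in $T$.

At record times $N_L\le N_0\le N_R$. Raising $N_L$ to $N_R$ at fixed $T_L$ lowers $x_L$. By Eq. (3),

$$A(e_R)\le\int_{\beta_L}^{\beta_R}[e_R-e(N_R,1/\beta)]\,d\beta\le0 .$$

With the concavity of $E_F(N)$, we obtain at all record times

$$\epsilon_\times\ge e_R\ge E_F(N_0),\qquad \mu_L\le E_F(N_0),\qquad \mu_L+\mu_R\le2E_F(N_0). \tag{11}$$

Equations (2), (3) and (11) show that $T_R$ never decreases on the straightened path.

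By Lemmas 1 and 2, we need only consider a record time $s$ with $T_L(s)\ge T_L(t)$ and $\epsilon_s<\epsilon_t$. Put $\beta=\beta_L(t)$. Then

$$\beta_L(s)\le\beta,\qquad \beta_R(t)\le\beta_R(s)\le\beta_R(0)\le\tfrac53\beta .$$

Let $w_t$ denote $w(x_L)$ at time $t$, and factor $r=(D_s/w_t)(w_t/m_t)$. Both factors are positive for $\epsilon>\epsilon_s$. We show that each satisfies the sign condition of Lemma 1.

For the first factor, put $y=\epsilon-\epsilon_s>0$. Equation (9) and $\omega\le\beta_L$ give

$$-\partial_\epsilon\ln D_s\le\beta_L-\frac{\Delta\beta}{e^{\Delta\beta y}-1}=\frac{\int_{\beta_L}^{\beta_R}\beta'e^{-\beta'y}\,d\beta'}{\int_{\beta_L}^{\beta_R}e^{-\beta'y}\,d\beta'}-\frac1y,$$

with temperatures taken at time $s$. The right-hand side increases with both endpoints, so we may replace them by $\beta$ and $5\beta/3$. With $z=e^{\beta y/3}$,

$$-\partial_\epsilon\ln D_s\le\beta\left[1-\frac{2}{3(z^2-1)}\right]\le\beta\left[1-\frac2{z^3+1}\right]=\beta\tanh\frac{\beta y}2 .$$

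The middle inequality is equivalent to $(z-2)^2(z+1)\ge0$, and is the origin of the ratio 5/3. By Eq. (11), $\mu_L(t)\le\epsilon_s$. The last expression is therefore at most $\beta\tanh(x_L/2)=-\partial_\epsilon\ln w_t$. Thus $D_s/w_t$ is nondecreasing.

For the second factor, all quantities refer to time $t$. The ratio $m_t/\Delta\beta$ is the average of $w$ between $x_L$ and $x_R$, and it equals $w_t$ at $\epsilon_t$. For $\epsilon>\epsilon_s$, Eq. (11) and $\beta_R\le2\beta_L$ give $x_L\ge0$ and $x_R\ge-2x_L$.

Above $\epsilon_t$ we have $x_R>x_L$, so the average is at most $w_t$. Below $\epsilon_t$, set $x=x_L$ and consider

$$\int_{x_R}^{x}[w(x')-w(x)]\,dx' .$$

This is nonnegative for $-x\le x_R\le x$. It decreases as $x_R$ goes from $-x$ to $-2x$, where it equals $w(x)(2\sinh x+\tanh x-3x)$. The bracket is nonnegative, since it vanishes at $x=0$ and $2\cosh x+\cosh^{-2}x\ge3$. So the average is at least $w_t$ below $\epsilon_t$.

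Both factors therefore satisfy the sign condition, and so does $r$. This proves Eq. (7), and hence (d).

In the Sommerfeld limit $\mu=E_F=e$ is linear in $N$, so the same proof applies. In addition $\epsilon_\times\ge e_R\ge e_L$, so $T_L$ never increases on the straightened path, and the proviso of (d) is automatic. Particle-hole symmetry covers $n(t)<0$. This proves (c).

*Classical gas at arbitrary bias: case (b).* Here $e=p/\beta$, $E_a=N_ae_a$ and $f_a\propto N_a\beta_a^pe^{-\beta_a\epsilon}$. Let $u(\beta)$ be the mean of $\epsilon$ with weight $\Phi e^{-\beta\epsilon}$. It is positive and decreases with $\beta$. With $I_a=\int\Phi f_a\,d\epsilon$,

$$J_N=I_L-I_R,\qquad J_E=u(\beta_L)J_N+I_R\,[u(\beta_L)-u(\beta_R)].$$

Thus $dq\ge u(\beta_L)\,dn$ on the straightened path. The condition $J_N(t)\ge0$ reads

$$\ln\frac{N_R}{N_L}\le\int_{\beta_L}^{\beta_R}\left[u(\beta)-\frac p\beta\right]d\beta . \tag{12}$$

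The same inequality with $u$ replaced by a constant $v$ expresses $D(v)\ge0$, with equality for $v=\epsilon_t$. Hence $\epsilon_t\le u(\beta_L(t))$. Equation (8) then holds at every record time with $T_L(s)\ge T_L(t)$. If $T_L(t)\le T_L(0)$, Lemma 2 completes the proof.

Suppose instead that $T_L(t)>T_L(0)$. Put $\beta_0=\beta_L(0)$, $e_0=p/\beta_0$ and $v=q(t)/n(t)$, so that $v<e_0$. On the straightened path,

$$N_L\,de_L=e_L\,dn-dq\le[e_L-u(\beta_L)]\,dn .$$

Since $T_L$ rises through every value between $T_L(0)$ and $T_L(t)$, we must have $u(\beta)\le p/\beta$ on $[\beta_L(t),\beta_0]$. At the last point where $T_L=T_L(0)$, we have $q=e_0n\ge u(\beta_0)n$. After that point $dq\ge u(\beta_0)\,dn$. Therefore $u(\beta_0)\le v<e_0$.

The right reservoir has $e_R=[N_0e_R(0)+vn]/(N_0+n)<e_0$, so $\beta_R>\beta_0$. In Eq. (12), the part of the integral below $\beta_0$ is nonpositive, and $u\le v$ above $\beta_0$. Hence

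$$\ln\frac{N_R}{N_L}\le H(v)\equiv\int_{\beta_0}^{\beta_R(v)}\left(v-\frac p\beta\right)d\beta .$$

Differentiate at fixed $n$. With $\lambda=vn/E_R\in(0,1)$,

$$H'(v)=\beta_R\left[(1-\lambda)\left(1-\frac{e_R}{e_0}\right)+\lambda e_R\left(\frac1v-\frac1{e_0}\right)\right]. \tag{13}$$

Both terms are nonnegative for $0<v\le e_0$, so $\ln(N_R/N_L)\le H(e_0)$. At the point $(n,e_0n)$ the left temperature is $T_L(0)$, so this inequality says exactly that $D(e_0)\ge0$ there. Equation (4) gives $n(t)\le n_*$.

For transfer toward the hot side, count $n$ and $q$ from right to left, and put $\beta_0=\beta_R(0)$ and $e_0=p/\beta_0$. Equation (12) holds with $L$ and $R$ exchanged, while the comparisons of energies and temperatures are reversed. Now $dq\le u(\beta_R)\,dn$ and $\epsilon_t\ge u(\beta_R(t))$.

If $T_R(t)\ge T_R(0)$, the proof of Lemma 2 applied to $R$, with its inequalities reversed, gives $q\le\epsilon_tn$. This is Eq. (7) in the present convention. Otherwise $u(\beta)\ge p/\beta$ on $[\beta_0,\beta_R(t)]$, and it follows as above that $e_0<v\le u(\beta_0)$ and $e_L>e_0$. We again obtain $\ln(N_L/N_R)\le H(v)$, with $L$ in place of $R$ in $H$. Both terms in Eq. (13) are now nonpositive for $v\ge e_0$. So $H(v)\le H(e_0)$, and Eq. (4) applies once more. This proves (b). $\blacksquare$

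In summary, the search for the constriction with the largest transient Seebeck signal reduces, in the regimes of the theorem, to a maximization over one energy. The optimum depends only on the equation of state and the initial temperatures. In linear response it is half of the second-law limit. In these regimes, a measured imbalance above $2n_*$ would show that transport is not described by a static elastic constriction between thermalized ideal gases.

Some questions remain open. We have not proved Eq. (6) for a Fermi gas at arbitrary bias. The threshold in (a) is not evaluated numerically, and (d) covers one direction of transfer under a condition on $T_L$. We have also imposed no limit on the duration of the run. A narrow filter is slow, and the best transmission for a prescribed time may have a finite width, as it does in steady operation at finite power [3].
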